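\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\Thc}{\mathcal{T}_{\mathsf{hc}}}
\newcommand{\gmax}{\gamma_{h,\mathsf{max}}}

\begin{document}

\title[Maximal hard-core thinnings at high intensities]{Maximal hard-core thinnings at high intensities: uniqueness in the plane and symmetry breaking in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary hard-core thinnings of a Poisson particle process that have the largest possible volume fraction. Hirsch and Last proved distributional uniqueness below and slightly above the percolation threshold, and suspected that it can fail at large intensities. We show that the answer depends on the dimension. In the plane, uniqueness holds at every intensity for convex grains that can be arbitrarily small and whose area has no atoms, under a moment condition. Without small grains, the conditional retention probabilities are still unique. In every dimension $d\ge3$ we construct a Poisson model with absolutely continuous grain volumes that has a continuum of volume-maximal distributions at all sufficiently large intensities.
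\end{abstract}

\maketitle

\section{Introduction}
One way to obtain a dense random packing is to start from a Boolean model and discard grains until no overlaps remain, keeping as much volume as possible. Hirsch and Last~\cite{HL} studied this problem for stationary particle processes on $\R^d$. They showed that maximal thinnings exist and asked whether their distribution is unique. They proved this in the absence of percolation, for Poisson balls slightly above the percolation threshold, and for Poisson balls whose volume is replaced by the weight $e^{ar}$, where $r$ is the radius and $a$ is large. In all three cases the optimization splits into finite problems. For large intensities they suspected that there can be infinitely many maximal distributions. B{\l}aszczyszyn and Hirsch~\cite{BH} extended the framework to general markings and gave an example of non-uniqueness on a tree. To our knowledge, apart from non-uniqueness caused by ties, the question has not been decided for any Euclidean Poisson model with volume weights far above the percolation threshold. The present paper gives results in both directions.

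Let $\Phi=\{x_i+K_i\}_{i\ge1}$, where the \emph{germs} $x_i$ form a Poisson process of intensity $\gamma\in(0,\infty)$ in $\R^d$ and the $K_i$ are independent compact sets with distribution $\Q$. We assume that the $K_i$ contain the origin and have non-empty interior, and that $\int\lambda_d(K\oplus[-1,1]^d)\,\Q(\dd K)<\infty$, where $\lambda_d$ is Lebesgue measure. The intensity measure of $\Phi$ is denoted by $\mu$. Two grains \emph{overlap} if their interiors meet, and a configuration without overlaps is \emph{hard-core}. Let $\Thc$ be the family of random hard-core subsets $\Psi\subset\Phi$, possibly defined on an extended probability space, such that $(\Phi,\Psi)$ is stationary.

A \emph{weight} is a positive, translation-invariant and $\Q$-integrable function $h$ of the grain. We write $h(\psi)=\sum_{K\in\psi}h(K)$. The \emph{$h$-intensity} $\gamma_h(\Psi)$ is the expected weight of the grains of $\Psi$ with germ in $[0,1]^d$. A thinning is \emph{$h$-maximal} if it attains
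$$\gmax=\sup_{\Psi\in\Thc}\gamma_h(\Psi),$$
and \emph{volume-maximal} if it does so for $h=\lambda_d$. We use the moment condition
\begin{equation}\label{mom}
\int\big(\lambda_d(K\oplus[-1,1]^d)+h(K)\big)\,h(K)\,\Q(\dd K)<\infty.
\end{equation}
For $h=\lambda_d$ this is the condition of~\cite[Theorem 3]{HL}. By that theorem, if \eqref{mom} holds and the distribution of $h(K)$ has no atoms, then the $h$-maximal thinnings are exactly the locally maximal ones, that is, those for which every finite exchange of grains loses weight.

The first main result places no restriction on the intensity.

\begin{theorem}\label{planeThm}
Let $d=2$, $h=\lambda_2$ and $\gamma>0$. Assume that the grains are convex, that \eqref{mom} holds and that
\begin{equation}\label{small}
\Q(\operatorname{diam}K<\delta)>0\quad\text{for every }\delta>0.
\end{equation}
Then the distribution of $(\Phi,\Psi)$ is the same for all volume-maximal thinnings $\Psi$ if and only if the distribution of $\lambda_2(K)$ under $\Q$ has no atoms.
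\end{theorem}

For discs, this covers every atomless radius distribution with a finite fourth moment and with $0$ in its support. Examples are the gamma and lognormal distributions, and the uniform distribution on $[0,1]$ used in~\cite[Theorem 6]{HL}. Call a measurable function $f(\varphi,\psi)$ \emph{local} if it depends only on the grains contained in some fixed bounded set.

\begin{corollary}\label{cor}
In the atomless case of Theorem~\ref{planeThm}, the pair $(\Phi,\Psi)$ is ergodic, and it is isotropic if $\Phi$ is. If $\Psi_k\in\Thc$ and $\gamma_h(\Psi_k)\to\gmax$, then $\E f(\Phi,\Psi_k)\to\E f(\Phi,\Psi)$ for every bounded local $f$.
\end{corollary}

In particular, the cellwise optimized thinnings of~\cite[Theorem 2]{HL}, whose volume fractions were known to converge, also converge in distribution.

Condition~\eqref{small} excludes the discs of~\cite[Theorem 5]{HL}, whose radii are bounded away from $0$. The next result includes them and allows general weights.

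\begin{theorem}\label{retThm}
Let $d=2$ and $\gamma>0$. Assume that the grains are convex, that \eqref{mom} holds and that the distribution of $h(K)$ has no atoms. Then the retention probabilities $\P(K\in\Psi\mid\Phi)$, $K\in\Phi$, are almost surely the same for all $h$-maximal thinnings $\Psi$. In particular, all of these have the same intensity and the same typical grain distribution. If one of them is a function of $\Phi$, then every other one coincides with it almost surely.
\end{theorem}

Both proofs use the fluctuation argument of Aizenman and Wehr~\cite{AW} for planar disordered lattice systems; see also~\cite{DHP}. That argument controls only the mean of the quantity coupled to the disorder, and Theorem~\ref{retThm} is its counterpart in our setting. Uniqueness is usually deduced from it by monotonicity, as for the hard-core model on $\Z^2$~\cite{ACHP}, and no monotonicity is available here. For other approaches to disordered ground states, see~\cite{KR} on matchings and~\cite{NS} on spin glasses. The new step in Theorem~\ref{planeThm} is to insert a chain of tiny grains along a curve. The chain is too light to change the selection of the other grains nearby, but the gain from adding its first grain reveals whether the whole curve is vacant.

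We now turn to $d\ge3$. Let $\varrho$ be the reflection that exchanges the first two coordinates, and suppose that $\Q$ and $h$ are invariant under $\varrho$. We say that \emph{symmetry is broken} if there is an $h$-maximal thinning $\Psi$ such that $\Psi$ and $\varrho\Psi$ have different distributions. Their mixtures then form a continuum of distinct $h$-maximal distributions. The second main result therefore confirms the suspicion of Hirsch and Last.

\begin{theorem}\label{spaceThm}
For every $d\ge3$ there are $\gamma_1<\infty$ and a distribution $\Q$ on finite unions of boxes in $[-2,2]^d$, with absolutely continuous volume, such that for $h=\lambda_d$ symmetry is broken at every intensity $\gamma\ge\gamma_1$.
\end{theorem}

These grains are not connected. There are also convex examples, built from the plates $P_s=[0,s]\times[-2,2]^{d-1}$. The first one shows that Theorems~\ref{planeThm} and~\ref{retThm} fail in every dimension $d\ge3$.

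\begin{theorem}\label{convexThm}
Let $d\ge3$.
\begin{enumerate}
\item Let $s$ be uniform on $(0,\delta)$, let the grain be $P_s$, $\varrho P_s$ or the ball of radius $s$ with probability $1/3$ each, and let $h=\lambda_d$. There are $c,\gamma_1>0$, depending only on $d$, such that symmetry is broken whenever $\gamma_1\le\gamma\le c/\delta$.
\item Let $\P(s\le u)=1/\log(e/u)$ for $0<u\le1$, let the grain be $P_s$ or $\varrho P_s$ with probability $1/2$ each, and let $h$ be the surface area or $h\equiv1$. Then symmetry is broken for all sufficiently large $\gamma$.
\end{enumerate}
\end{theorem}

The mechanism is that of the Widom--Rowlinson model~\cite{Ruelle} and of hard plates in thermal equilibrium~\cite{DGJ}: nearby plates of different orientations exclude each other. The fluctuations of $\Phi$ act as a random field, as in the lattice models of~\cite{Imbrie,BK,JKK}. We follow Ding and Zhuang~\cite{DZ} in combining a Peierls argument with the coarse-graining of Fisher, Fr\"ohlich and Spencer~\cite{FFS}. The method of~\cite{DZ} and its generalization~\cite{CZLZ} need a symmetry that acts locally on the disorder, whereas $\varrho$ acts only globally. We replace the local symmetry by conditional expectations of the optimal weight and an induction on the size of the window.

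Three natural questions are not settled here. We do not know whether \eqref{small} can be dropped from Theorem~\ref{planeThm}, whether the planar maximal thinning is a function of $\Phi$, or whether uniqueness fails for balls when $d\ge3$.

Section~\ref{planeSec} contains the proofs of Theorem~\ref{planeThm} and Corollary~\ref{cor}, and Section~\ref{retSec} that of Theorem~\ref{retThm}. Theorems~\ref{spaceThm} and~\ref{convexThm} are proved in Section~\ref{spaceSec}, except for a coarse-graining estimate that is given in the appendix.

\section{Proof of Theorem~\ref{planeThm}}\label{planeSec}
We enclose $\E f(\Phi,\Psi)$ between the values for two perturbed optimization problems in a large window, and then show that these values merge. We use the Mecke formula and the Poincar\'e inequality for Poisson processes~\cite[Chapters 4 and 18]{LP}. Limits are taken by means of the following lemma, which holds in every dimension and also shows that $h$-maximal thinnings exist.

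\begin{lemma}\label{compLem}
Let $\Psi_n$ be random hard-core subsets of $\Phi$. There are a subsequence and a random hard-core subset $\Psi$ of $\Phi$ such that $\E f(\Phi,\Psi_n)\to\E f(\Phi,\Psi)$ along the subsequence, whenever $f(\varphi,\psi)$ is dominated by an integrable function of $\varphi$ and depends on $\psi$ only through the grains hitting a fixed bounded set. If all $\Psi_n$ belong to $\Thc$, then so does $\Psi$.
\end{lemma}
\begin{proof}
Enumerate the grains of $\Phi$ measurably. For $I\subset\{1,\dots,k\}$, consider the conditional probability given $\Phi$ that, among the first $k$ grains, $\Psi_n$ contains exactly those with index in $I$. Along a diagonal subsequence, all these functions converge weakly$^*$ in $L^\infty$. The limits are consistent and define the conditional distribution of a hard-core subset $\Psi$. For large $k$, all grains hitting a given bounded set are among the first $k$ with probability close to $1$. This gives the convergence, and stationarity passes to the limit.
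\end{proof}

\subsection{Perturbed maximizers}\label{pertSec}
In this subsection and the next, only the assumptions of Theorem~\ref{retThm} are used. For $B\subset\R^2$, let $\varphi_B$ consist of the grains of $\varphi$ that are contained in $B$, and $\varphi^B$ of those that hit $B$. Squares are open and parallel to the axes. The boundary of a square $\Lambda$ of side $L\ge1$ is covered by $O(L)$ unit squares, so \eqref{mom} gives
\begin{equation}\label{bdry}
\E h(\Phi^{\partial\Lambda})\le CL.
\end{equation}

Fix a square $W$ and a function $f$ with $|f|\le1$ and $f(\varphi,\psi)=f(\varphi_W,\psi_W)$. Let $O_n=X_n+(-n,n)^2$, where $X_n$ is uniform on $(-n,n)^2$ and independent of everything else. Put
$$H_n^\pm(\varphi,\psi)=h(\psi)\pm n^{-1/2}\int_{O_n}f(\varphi-x,\psi-x)\,\dd x,\qquad
F_n^\pm(\varphi)=\max_{\psi}H_n^\pm(\varphi,\psi),$$
where $\psi$ ranges over the hard-core subsets of $\varphi_{O_n}$. Let $\Psi_n^\pm$ be a maximizer for $\varphi=\Phi$, selected by a measurable rule that commutes with joint translations of $\Phi$ and $O_n$.

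\begin{lemma}\label{sandLem}
Every $h$-maximal thinning $\Psi$ satisfies
$$\E f(\Phi,\Psi_n^-)-O(n^{-1/2})\le\E f(\Phi,\Psi)\le\E f(\Phi,\Psi_n^+)+O(n^{-1/2}).$$
\end{lemma}
\begin{proof}
Maximizing the weight in each square of a uniformly shifted grid produces an element of $\Thc$. Hence $\E h(\Psi_n^\pm)\le4n^2\gmax$ and, by stationarity,
$$\E H_n^\pm(\Phi,\Psi_n^\pm)\le4n^2\big(\gmax\pm n^{-1/2}\E f(\Phi,\Psi_n^\pm)\big).$$
The left side is at least $\E H_n^\pm(\Phi,\Psi_{O_n})$. By \eqref{bdry}, this equals $4n^2(\gmax\pm n^{-1/2}\E f(\Phi,\Psi))+O(n)$.
\end{proof}

Thus $\E f(\Phi,\Psi)$ is the same for all $h$-maximal thinnings as soon as, along some subsequence,
\begin{equation}\label{goal}
\E f(\Phi,\Psi_n^+)-\E f(\Phi,\Psi_n^-)\to0.
\end{equation}

If $\varphi$ and $\psi$ are changed only in grains that hit a compact set $B$, then the second term of $H_n^\pm$ changes by at most $2n^{-1/2}\lambda_2(B\oplus(-W))$. We write $o(1)$ for errors of this kind. They are uniform in the configurations and in $O_n$.

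For $K\notin\varphi$, let $N(K,\varphi)$ be the set of grains of $\varphi$ that overlap $K$, and define the threshold
$$\theta_n^\pm(K,\varphi)=F_n^\pm(\varphi)-\max\{H_n^\pm(\varphi,\psi):\psi\subset\varphi_{O_n}\setminus N(K,\varphi)\text{ hard-core}\}\ge0.$$
Let $K$ lie in a fixed bounded set. If $K\subset O_n$, then in the problem for $\varphi\cup\{K\}$ the best value with $K$ retained is $F_n^\pm(\varphi)+h(K)-\theta_n^\pm(K,\varphi)+o(1)$. The best value without $K$ is $F_n^\pm(\varphi)+o(1)$. The add-one cost $D_KF(\varphi)=F(\varphi\cup\{K\})-F(\varphi)$ therefore satisfies
\begin{equation}\label{addone}
D_KF_n^\pm(\varphi)=\one\{K\subset O_n\}\big(h(K)-\theta_n^\pm(K,\varphi)\big)_++o(1).
\end{equation}

Next we show that near ties are unlikely. Let $E_n^\pm(B,\eta)$ be the event that $B\subset O_n$ and that every hard-core $\psi\subset\Phi_{O_n}$ with $H_n^\pm(\Phi,\psi)\ge F_n^\pm(\Phi)-\eta$ satisfies $\psi^B=(\Psi_n^\pm)^B$.

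\begin{lemma}\label{tieLem}
For every square $B$,
\begin{gather}
\lim_{\eta\to0}\sup_n\E\mu\big(\{K\subset B:|h(K)-\theta_n^\pm(K,\Phi)|\le\eta\}\big)=0,\label{tie1}\\
\lim_{\eta\to0}\liminf_{n\to\infty}\P(E_n^\pm(B,\eta))=1.\label{tie2}
\end{gather}
\end{lemma}
\begin{proof}
The threshold depends on $K\subset B$ only through $N(K,\Phi)\subset\Phi^B$. So the measure in \eqref{tie1} is at most
$$\gamma\lambda_2(B)\min\Big\{1,\ 2^{\#\Phi^B}\sup_t\Q(|h-t|\le\eta)\Big\}.$$
Since $h(K)$ has no atoms, dominated convergence gives \eqref{tie1}.

For \eqref{tie2}, take a square $B'$ that contains all grains of $\Phi^B$ with probability close to $1$. Suppose that $\psi$ is within $\eta$ of the maximum and differs from $\Psi_n^\pm$ in a grain $K\subset B'$. Then the best values with and without $K$ differ by at most $\eta$, so $|h(K)-\theta_n^\pm(K,\Phi\setminus\{K\})|\le2\eta$ for large $n$. By the Mecke formula and \eqref{tie1} for $B'$, the expected number of such grains tends to $0$ with $\eta$, uniformly in $n$.
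\end{proof}

\subsection{Equality of mean add-one costs}
The next proposition is a Poisson version of the argument in~\cite{AW}. It relies on the fact that the boundary length of a square has the same order as the square root of its area.

\begin{proposition}\label{awProp}
Let $(K,\Phi',g)$ be independent of the windows $O_n$. Assume that $g$ is a bounded random variable, that $K$ is a random grain in a fixed bounded set with $\E h(K)<\infty$, and that the distribution of $(K,\Phi')$ is absolutely continuous with respect to $\mu\otimes\P(\Phi\in\cdot)$. Then
$$\lim_{n\to\infty}\E\big[g\,\big(D_KF_n^+(\Phi')-D_KF_n^-(\Phi')\big)\big]=0.$$
\end{proposition}
\begin{proof}
Put $\Delta_n=F_n^+-F_n^-$. For a square $\Lambda$ with integer corners and side $L$, let
$$G_{n,\Lambda}=\E[\Delta_n(\Phi)\mid\Phi_\Lambda]-\E\Delta_n(\Phi).$$
We first show that $G_{n,\Lambda}\to0$ weakly$^*$ in $L^\infty$.

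Let $M$ be the largest weight of a hard-core subset of $\varphi_{\Lambda\cap O_n}$. Then
$$M-h(\varphi^{\partial\Lambda})-o(1)\le F_n^\pm(\varphi)-F_n^\pm(\varphi\setminus\varphi_\Lambda)\le M+o(1).$$
For the upper bound, remove the grains in $\Lambda$ from a maximizer for $\varphi$. For the lower bound, remove the grains hitting $\partial\Lambda$ from a maximizer for $\varphi\setminus\varphi_\Lambda$ and add a set of weight $M$. Hence
\begin{equation}\label{deltaBound}
|\Delta_n(\varphi)-\Delta_n(\varphi\setminus\varphi_\Lambda)|\le h(\varphi^{\partial\Lambda})+o(1).
\end{equation}
As $\Phi\setminus\Phi_\Lambda$ is independent of $\Phi_\Lambda$, \eqref{bdry} gives $|G_{n,\Lambda}|\le2CL+o(1)$.

Consider any subsequence along which $G_{n,\Lambda}$ has a weak$^*$ limit $G_\Lambda$ for every such $\Lambda$. Then $G_\Lambda$ is a centered function of $\Phi_\Lambda$ with the following properties.
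\begin{enumerate}
\item $|G_\Lambda|\le2CL$, and $\E[G_\Lambda\mid\Phi_{\Lambda'}]=G_{\Lambda'}$ for $\Lambda'\subset\Lambda$.
\item The distribution of $G_\Lambda$ depends only on $L$. Indeed, \eqref{deltaBound} holds for every position of $O_n$, and a fixed translation changes the distribution of $O_n$ by $O(1/n)$ in total variation.
\item $\E G_\Lambda^2\le\gamma L^2\int h^2\,\dd\Q$. This follows from the Poincar\'e inequality $\operatorname{Var}G\le\E\int(D_KG)^2\mu(\dd K)$, since $|D_K\Delta_n|\le h(K)+o(1)$ by \eqref{addone}.
\end{enumerate}
Let $\Lambda_j=(0,2^j)^2$ and $v_j=4^{-j}\E G_{\Lambda_j}^2$. For $j\ge k$, divide $\Lambda_j$ into $4^{j-k}$ squares $\Lambda'$ of side $2^k$, and let $S_{j,k}$ be the sum of the independent, identically distributed variables $G_{\Lambda'}$. By the first property, $\E[G_{\Lambda_j}S_{j,k}]=\E S_{j,k}^2$. Therefore
$$\E\big(2^{-j}|S_{j,k}|-2C\big)_+^2\le4^{-j}\E(G_{\Lambda_j}-S_{j,k})^2=v_j-v_k.$$
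So $v_k$ increases to a limit $v$, which is finite by the third property. Letting $j\to\infty$, the central limit theorem gives $\E(\sqrt{v_k}\,|\mc N|-2C)_+^2\le v-v_k$ for a standard normal variable $\mc N$. Letting $k\to\infty$ gives $\E(\sqrt v\,|\mc N|-2C)_+^2=0$, so $v=0$. Thus all $G_\Lambda$ vanish, which proves the weak$^*$ convergence.

The expectation in the proposition equals $\E\int u(K,\Phi)D_K\Delta_n(\Phi)\,\mu(\dd K)$ for a function $u$ with $\E\int|u|(1+h)\,\dd\mu<\infty$. Since $|D_K\Delta_n|\le h(K)+o(1)$, we may assume by approximation that, for some $\Lambda$, the function $u$ is bounded, vanishes unless $K\subset\Lambda$, and depends only on $K$ and $\Phi_\Lambda$. By the Mecke formula, the variable
$$U=\sum_{K\in\Phi}u(K,\Phi\setminus\{K\})-\int u(K,\Phi)\,\mu(\dd K)$$
is centered, and the expectation equals $\E[U\Delta_n(\Phi)]=\E[UG_{n,\Lambda}]$. This tends to $0$.
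\end{proof}

\subsection{Chains of small grains}
Now let $h=\lambda_2$ and assume \eqref{small} as well. Let $\Sigma$ be a connected finite union of closed segments, possibly a single point.

\begin{lemma}\label{chainLem}
For every $r\in(0,1)$ there are $m\ge1$, $w>0$ and sets of grains $\mc A_0,\dots,\mc A_m$ of positive and finite $\mu$-measure such that, for any choice of $K_i\in\mc A_i$,
\begin{enumerate}
\item for $i\ne j$, the grains $K_i$ and $K_j$ overlap if and only if $|i-j|=1$;
\item $|\lambda_2(K_i)-w|\le rw/(m+1)$ for all $i$;
\item every $K_i$ lies in the $r$-neighborhood of $\Sigma$, and every disc of radius $r$ centered on $\Sigma$ contains some $K_i$;
\item $\lambda_2(K_0\cup\dots\cup K_m)\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a simple polygonal arc $\alpha:[0,1]\to\R^2$ at Hausdorff distance less than $r/2$ from $\Sigma$. For $\delta>0$, take a convex body $A$ with non-empty interior and diameter less than $\delta$ in the support of $\Q$, and put $w=\lambda_2(A)$. Choose $0=t_0<\dots<t_k=1$ such that consecutive translates $A+\alpha(t_j)$ overlap. Move these translates by less than $\delta$, preserving the overlaps, so that any two of them either overlap or are disjoint. Let $A_0,\dots,A_m$ be a shortest path in their overlap graph from the first translate to the last. Non-consecutive members of this path are disjoint.

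The parameters $t,t'$ of consecutive members satisfy $|\alpha(t)-\alpha(t')|\le4\delta$. Since $\alpha^{-1}$ is uniformly continuous, the parameters of the $A_i$ become dense in $[0,1]$ as $\delta\to0$. Moreover, the $A_i$ lie in the $2\delta$-neighborhood of the arc, whose area tends to $0$. For small $\delta$, we may therefore take for $\mc A_i$ a sufficiently small Hausdorff neighborhood of $A_i$.
\end{proof}

Let $I_\Sigma(\psi)$ be the indicator that no grain of $\psi$ hits $\Sigma$.

\begin{lemma}\label{voidLem}
For every bounded measurable $g$, we have $\E[g(\Phi)(I_\Sigma(\Psi_n^+)-I_\Sigma(\Psi_n^-))]\to0$.
\end{lemma}
\begin{proof}
Fix $r\in(0,1)$ and a square $B$ containing the $1$-neighborhood of $\Sigma$. Draw $K_0,\dots,K_m$ independently, with $K_i$ distributed as $\mu$ conditioned on $\mc A_i$. Put $T_k=\{K_1,\dots,K_k\}$ and
$$R_n^\pm=\frac{(-1)^m}{w}\Big(D_{K_0}F_n^\pm(\Phi\cup T_m)-D_{K_0}F_n^\pm(\Phi\cup T_{m-1})\Big).$$
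By the Mecke formula, the distribution of $\Phi\cup T_k$ is absolutely continuous with respect to that of $\Phi$. So Proposition~\ref{awProp} gives $\E[g(\Phi)(R_n^+-R_n^-)]\to0$, and it remains to prove that
\begin{equation}\label{meas}
\lim_{r\to0}\limsup_{n\to\infty}\E|R_n^\pm-I_\Sigma(\Psi_n^\pm)|=0.
\end{equation}
We drop the sign from the notation. By \eqref{addone}, we have $|R_n|\le2+o(1)$.

For $T\subset\{K_0,\dots,K_m\}$, let $a(T,\psi)$ be the largest area of a hard-core subset of $T$ that overlaps no grain of $\psi$. This number lies in $[0,r]$ and depends on $\psi$ only through $\psi^B$. Hence, on the event $E_n(B,r)$,
$$F_n(\Phi\cup T)=\max_\psi\big(H_n(\Phi,\psi)+a(T,\psi)\big)+o(1)=F_n(\Phi)+a(T,\Psi_n)+o(1).$$
Also, $a(T,\psi)/w$ differs by at most $r$ from the largest cardinality of such a subset.

Let $J$ be the least $i$ such that $K_i$ overlaps a grain of $\Psi_n$, with $J=\infty$ if there is none. Among $K_0,\dots,K_k$, the initial run of unobstructed grains has length $j=\min\{J,k+1\}$. A path with $j$ vertices has independence number $\lceil j/2\rceil$. So adding $K_0$ to $T_k$ raises the largest cardinality by $1$ if $j$ is odd, and leaves it unchanged otherwise. The values of $j$ for $k=m$ and $k=m-1$ agree if $J<\infty$, and they are $m+1$ and $m$ if $J=\infty$. Consequently,
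$$|R_n-\one\{J=\infty\}|\le4r+o(1)\quad\text{on }E_n(B,r).$$

Finally, $\one\{J=\infty\}=I_\Sigma(\Psi_n)$ if every grain of $\Phi$ within distance $r$ of $\Sigma$ contains a disc of radius $r$ centered on $\Sigma$. The probability of this event tends to $1$ as $r\to0$, because almost surely every grain that hits $\Sigma$ does so with its interior. Together with \eqref{tie2}, this proves \eqref{meas}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planeThm}]
Assume that the area has no atoms, and fix a local $f$ with $|f|\le1$. Let $\Psi^\pm$ be limits of $\Psi_n^\pm$ along a common subsequence, as in Lemma~\ref{compLem}. By Lemma~\ref{voidLem}, the distributions of $(\Phi,\Psi^+)$ and $(\Phi,\Psi^-)$ agree on all events
\begin{equation}\label{events}
\{(\varphi,\psi):\varphi\in E,\ I_\Sigma(\psi)=1\},\qquad E\text{ measurable}.
\end{equation}

Almost surely, any two grains of $\Phi$ overlap or are disjoint. We may thus restrict attention to configurations $\psi$ that are locally finite families of disjoint convex bodies. The vacant set $\R^2\setminus\bigcup\psi$ is then open and non-empty. It is also connected, since a segment can be diverted around each grain that it meets.

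Fix a rational point $x$, and let $\Omega_x$ be the set of pairs $(\varphi,\psi)$ for which $x$ is vacant. The events \eqref{events} for which $\Sigma$ contains $x$ and has rational vertices form a $\pi$-system containing $\Omega_x$. By connectedness, $\Omega_x\cap\Omega_y$ is a countable union of such events for every rational $y$. The vacant rational points determine $\bigcup\psi$, and hence $\psi$. Since a countable separating family generates the $\sigma$-algebra of a standard Borel space, the $\pi$-system generates the $\sigma$-algebra of $\Omega_x$. So the two distributions agree on every $\Omega_x$, and therefore everywhere. This proves \eqref{goal}. As $f$ was arbitrary, uniqueness follows.

Conversely, let the area have an atom. Then there is a positive intensity of pairs of overlapping grains that have equal area and overlap no other grain. Modify a volume-maximal thinning so that from every such pair it retains the grain with the lexicographically smaller germ, or from every pair the one with the larger germ. Both modifications are volume-maximal, and their joint distributions with $\Phi$ differ.
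\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that a translation-invariant event for $(\Phi,\Psi)$ has probability in $(0,1)$. Since $\Phi$ is ergodic, conditioning on this event or on its complement gives two elements of $\Thc$. Their $h$-intensities average to $\gmax$, so both are maximal, which contradicts uniqueness. Isotropy holds because rotations preserve maximality. Finally, every subsequential limit of $(\Psi_k)$ in the sense of Lemma~\ref{compLem} is maximal.
\end{proof}

\section{Proof of Theorem~\ref{retThm}}\label{retSec}
Here we differentiate the add-one cost with respect to the weight, by comparing two grains that have the same overlaps.

\begin{proof}[Proof of Theorem~\ref{retThm}]
Let $g(K,\varphi)$ be bounded and measurable, and let it vanish when $\#\varphi$ exceeds a fixed constant. We apply Section~\ref{pertSec} to
$$f(\varphi,\psi)=\sum_{K\in\psi_W}g(K,\varphi_W\setminus\{K\}),$$
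with $g$ scaled so that $|f|\le1$. As $W$ and $g$ vary, the numbers $\E f(\Phi,\Psi)$ determine the retention probabilities. So it suffices to prove \eqref{goal}.

We may assume that the grains contained in $W$ have $\mu$-measure $c>0$. Let $K$ be drawn from $\mu$ conditioned on these grains, independently of $\Phi$. By the Mecke formula and \eqref{tie1},
$$\E f(\Phi,\Psi_n^\pm)-c\,\E\big[g(K,\Phi_W)\one\{h(K)>\theta_n^\pm(K,\Phi)\}\big]\to0.$$

Fix $\eta>0$. Given $\Phi$, partition the grains contained in $W$ into countably many classes according to the values of $N(\cdot,\Phi)$ and $\lfloor h/\eta\rfloor$. Given $(K,\Phi)$, draw $K'$ from $\mu$ conditioned on the class of $K$. Then $(K',\Phi)$ is distributed as $(K,\Phi)$, and the two grains have the same thresholds. Since there are no atoms, $0<|h(K)-h(K')|<\eta$ almost surely. For $\eta'>0$ put
$$R_n^\pm=\one\{|h(K)-h(K')|>\eta'\}\,\frac{D_KF_n^\pm(\Phi)-D_{K'}F_n^\pm(\Phi)}{h(K)-h(K')}.$$
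Proposition~\ref{awProp} gives $\E[g(K,\Phi_W)(R_n^+-R_n^-)]\to0$. By \eqref{addone}, up to an error $o(1)$, the variable $R_n^\pm$ lies in $[0,1]$, and it equals $\one\{h(K)>\theta_n^\pm(K,\Phi)\}$ whenever
$$W\subset O_n,\qquad|h(K)-h(K')|>\eta',\qquad|h(K)-\theta_n^\pm(K,\Phi)|>\eta.$$
Let $n\to\infty$, then $\eta'\to0$ and then $\eta\to0$. By \eqref{tie1}, we obtain \eqref{goal}.

If one maximal thinning is a function of $\Phi$, then the retention probabilities take only the values $0$ and $1$. This gives the last assertion.
\end{proof}

\section{Proof of Theorems~\ref{spaceThm} and~\ref{convexThm}}\label{spaceSec}
We first prove a general criterion for symmetry breaking and then verify it in the three models.

\subsection{A criterion for symmetry breaking}
Let $d\ge3$, let $\Q$ be concentrated on subsets of $[-2,2]^d$, and let $\Q$ and $h$ be invariant under $\varrho$. Suppose that each grain has a \emph{type} $+$, $-$ or $0$ that is preserved by translations and whose sign is reversed by $\varrho$. A grain is \emph{at} the site $z\in\Z^d$ if its germ lies in the cell $z+[0,1)^d$. For $A\subset\Z^d$, we write $\psi[A]$ for the grains of $\psi$ at sites of $A$. Distances are measured in the maximum norm, so grains at sites of distance greater than $4$ never overlap. We assume that grains of types $+$ and $-$ at sites of distance at most $1$ always overlap.

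Two sites are \emph{neighbors} if their distance is at most $8$, and connectedness refers to this relation. Put $\kappa=17^d$. For finite $A\subset\Z^d$, let $\bar A$ consist of $A$ and its neighbors, let $S(A)=\bar A\cap\overline{A^c}$, and let $\partial A$ be the set of unit lattice edges between $A$ and $A^c$. Then $|S(A)|\le\kappa|\partial A|$. Let $M^\pm(A)$ be the largest weight of a hard-core subset of $\Phi[A]$ that has no grain of type $\mp$ at a site of $S(A)$.

The hypotheses involve $\eps>0$ and error variables $\xi_z\ge0$ with $\E e^{\xi_z/\eps}\le2$, where $\xi_z$ is a function of the grains at sites within distance $4$ of $z$. In particular, $\E\xi_z\le\eps$. We write $\xi(A)=\sum_{z\in A}\xi_z$.
\begin{itemize}
\item[(H1)] Every hard-core subset of $\Phi[\{z\}]$ has weight at most $1+\xi_z$. If it consists of grains of type $0$, its weight is at most $\xi_z$.
\item[(H2)] Let $\Gamma\subset\Z^d$ be finite and let $\Gamma'$ be the set of sites within distance $4$ of $\Gamma$. Let $\psi\subset\Phi$ be finite and hard-core, with no grain at $\Gamma$ and no grain of type $\mp$ at $\Gamma'$. By deleting grains and adding grains of type $\pm$ from $\Phi[\Gamma]$, one can obtain a hard-core set of weight at least $h(\psi)+|\Gamma|-\xi(\Gamma')$.
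\item[(H3)] For all finite $A'\subset A\subset Q\subset\Z^d$ and $u>0$,
$$\P\Big(\big|\E[M^\pm(Q)\mid\Phi[A]]-\E[M^\pm(Q)\mid\Phi[A']]\big|>u\Big)\le2\exp\Big(-\frac{u^2}{2\eps(|A\setminus A'|+u)}\Big).$$
\end{itemize}

\begin{proposition}\label{critProp}
There is $\eps=\eps(d)>0$ such that {\rm(H1)--(H3)} imply that symmetry is broken.
\end{proposition}

In the proof, constants $C$ depend only on $d$. Let $Q_L=\{-L,\dots,L\}^d$ and let $\psi_L^+$ be a measurable maximizer for $M^+(Q_L)$. Conjugating this selection by $\varrho$ gives a maximizer $\psi_L^-$ for $M^-(Q_L)$. Give $z\in Q_L$ the \emph{label} $\ell(z)=\pm1$ if $\psi_L^+$ has a grain of type $\pm$ at $z$, and $\ell(z)=0$ otherwise. Put $\ell=1$ outside $Q_L$. Sites at distance $1$ never have the labels $1$ and $-1$. The aim is to bound
$$p_L=\max_z\P(\ell(z)=-1).$$

We begin with a gluing inequality. For $A\subset Q=Q_L$,
\begin{equation}\label{glue}
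M^\pm(A)+M^\pm(Q\setminus A)\le M^\pm(Q)+2\xi(S(A)).
\end{equation}
To see this, unite the two maximizers and remove all grains at the set $\Gamma$ of sites of $A$ within distance $4$ of $A^c$. The result is hard-core, and by (H1) the loss is at most $|\Gamma|+\xi(\Gamma)$. Since $\Gamma'\subset S(A)$, we can refill $\Gamma$ by (H2).

The next lemma turns the global symmetry into a comparison of means on arbitrary sets.

\begin{lemma}\label{meanLem}
For $A\subset Q=Q_L$,
$$\E M^+(A)+\E M^-(Q\setminus A)\ge\E M^-(Q)-C(p_L+\eps)|\partial A|.$$
\end{lemma}
\begin{proof}
Put $R=\sum_{z\in S(A)}(\one\{\ell(z)=-1\}+\xi_z)$. Delete from $\psi_L^+$ the grains at the sites of $S(A)$ with label $-1$. By (H1),
$$M^+(A)\ge h(\psi_L^+[A])-R,\qquad M^+(Q\setminus A)\ge h(\psi_L^+[Q\setminus A])-R.$$
The second inequality and \eqref{glue} give $M^+(A)\le h(\psi_L^+[A])+3R$. The same argument applies to the other sign. With $a^\pm(A)=\E h(\psi_L^\pm[A])$ and $\beta=3\kappa(p_L+\eps)$, we get
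\begin{equation}\label{means}
|\E M^\pm(A)-a^\pm(A)|\le\beta|\partial A|,\qquad\E M^-(Q\setminus A)\ge\E M^-(Q)-a^-(A)-\beta|\partial A|.
\end{equation}

Let $\tau$ be a shift of $Q$ modulo $2L+1$. It acts as a translation on each of at most $2^d$ boxes that partition $Q$. Intersecting $A$ with a box does not increase $|\partial A|$. Since $a^\pm$ is additive and $\E M^\pm$ is translation-invariant, \eqref{means} yields $|a^\pm(A)-a^\pm(\tau A)|\le2^{d+1}\beta|\partial A|$. The average of $a^\pm(\tau A)$ over all $\tau$ is $|A|\,\E M^\pm(Q)/|Q|$. By the symmetry $\varrho$, it is the same for both signs. Hence $|a^+(A)-a^-(A)|\le2^{d+2}\beta|\partial A|$, and \eqref{means} gives the claim.
\end{proof}

\subsection{The Peierls argument}
Fix a site $z_0$. Let $\mc P_n$ be the family of pairs $(\Gamma,V)$ such that $\Gamma$ is a connected set of $n$ sites, all within distance $8n$ of $z_0$, and $V$ is a possibly empty union of finite components of $\Gamma^c$. Such pairs satisfy $S(V)\subset\bar\Gamma$ and $|\partial V|\le2dn$. There are at most $C^n$ choices of $\Gamma$, and $\Gamma^c$ has at most $\kappa n$ components. So $|\mc P_n|\le C^n$.

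\begin{lemma}\label{contLem}
Let $L\ge1$. If $\ell(z_0)=-1$, then there are $n\ge1$ and $(\Gamma,V)\in\mc P_n$ with $V\subset Q_{L-1}$ and
\begin{equation}\label{peierls}
M^+(Q_L)\le M^-(V)+M^+(Q_L\setminus V)-n/\kappa+2\xi(\bar\Gamma).
\end{equation}
\end{lemma}
\begin{proof}
Call a site \emph{rough} if its label is $0$ or differs from that of a neighbor. Let $\Gamma$ be a component of the finite set of rough sites. To a pair $(z,z')$ of neighbors assign the value $\ell(z')-\ell(z)$ if both lie in $\Gamma$, and $0$ otherwise. If three mutual neighbors do not all have the same label, then all three are rough. So the assigned values sum to zero around every triangle. Every cycle of the neighbor graph is a sum of triangles, and hence the values are the increments of a function $\ell_\Gamma$ on $\Z^d$. We normalize it so that $\ell_\Gamma=\ell$ on $\Gamma$.

Sites of $\bar\Gamma\setminus\Gamma$ are not rough. It follows that $\ell_\Gamma=\ell$ on $\bar\Gamma$, and that $\ell_\Gamma$ is constantly $1$ or constantly $-1$ on each component of $\Gamma^c$. Write $\ell_\Gamma(\infty)$ for its value on the infinite component. The increments of the functions $\ell_\Gamma$ add up to those of $\ell$, so
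$$\sum_\Gamma\big(\ell_\Gamma(z_0)-\ell_\Gamma(\infty)\big)=-2.$$
Choose $\Gamma$ with $\ell_\Gamma(z_0)<\ell_\Gamma(\infty)$. Then $\ell_\Gamma(\infty)=1$, and $z_0$ lies in the smallest box containing $\Gamma$. With $n=|\Gamma|$ and $V=\{z\notin\Gamma:\ell_\Gamma(z)=-1\}$, we have $(\Gamma,V)\in\mc P_n$. A site of $\bar\Gamma\setminus\Gamma$ has label $-1$ if it lies in $V$, and label $1$ otherwise. In particular, $h(\psi_L^+[V])\le M^-(V)$. All sites with label $-1$ lie in the box $Q_{L-1}$, and hence so does $V$.

A monotone lattice path between neighbors with different labels contains a site with label $0$. So every site of $\Gamma$ is within distance $8$ of a site of $\Gamma$ with label $0$, and there are at least $n/\kappa$ of the latter. They lie in $Q_L$, and (H1) gives
$$h(\psi_L^+[\Gamma])\le|\Gamma\cap Q_L|-n/\kappa+\xi(\Gamma).$$
Now remove from $\psi_L^+$ all grains at $V\cup\Gamma$ and refill $\Gamma\cap Q_L$ with type $+$ by (H2). The result is admissible for $M^+(Q_L\setminus V)$, which proves \eqref{peierls}.
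\end{proof}

Fluctuations are controlled by the following variant of the estimate in~\cite{FFS}. It is proved in the appendix, and it is the only step that fails for $d=2$.

\begin{lemma}\label{ffsLem}
Let $Z(A)$, for finite $A\subset\Z^d$, be random variables with $Z(\emptyset)=0$ and
$$\P(|Z(A)-Z(A')|>u)\le8\exp\Big(-\frac{u^2}{32\eps(|A\triangle A'|+u)}\Big),\qquad u>0.$$
Let $b\in(0,1)$. The probability that $Z(V)\ge bn$ for some $n\ge1$ and $(\Gamma,V)\in\mc P_n$ is bounded by a function of $d$, $b$ and $\eps$ that tends to $0$ as $\eps\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{critProp}]
We find $p\le1/8$ and $\eps\le p$, depending only on $d$, such that $p_L\le p$ for all $L$. Clearly $p_0=0$. Assume that $p_{L-1}\le p$, and write $Q=Q_L$ and $Q'=Q_{L-1}$.

Fix a deterministic pair $(\Gamma,V)\in\mc P_n$ with $V\subset Q'$, and put $\zeta=2\xi(\bar\Gamma)$. Grains at disjoint sets of sites are independent. Taking conditional expectations in \eqref{glue} therefore gives, almost surely,
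\begin{align*}
M^+(Q\setminus V)&\le\E\big[M^+(Q)+\zeta\mid\Phi[Q\setminus V]\big]-\E M^+(V),\\
M^-(V)&\le\E\big[M^-(Q')+\zeta\mid\Phi[V]\big]-\E M^-(Q'\setminus V).
\end{align*}
For finite $A\subset\Z^d$ define
$$Z(A)=\E\big[M^+(Q)\mid\Phi[Q\setminus A]\big]-M^+(Q)+\E\big[M^-(Q')\mid\Phi[A\cap Q']\big]-\E M^-(Q').$$
Insert the two bounds in \eqref{peierls} and apply Lemma~\ref{meanLem} to the smaller cube $Q'$. We see that \eqref{peierls} implies
\begin{equation}\label{four}
n/\kappa-C(p+\eps)n\le Z(V)+\zeta+\E\big[\zeta\mid\Phi[Q\setminus V]\big]+\E\big[\zeta\mid\Phi[V]\big].
\end{equation}
Fix $p\le1/8$ so small that the left side is at least $n/(2\kappa)$ whenever $\eps\le p$. Then one of the four terms on the right is at least $bn$, where $b=1/(8\kappa)$.

Comparing both $Z(A)$ and $Z(A')$ with $Z(A\cap A')$ writes their difference as a sum of four terms of the form in (H3). So Lemma~\ref{ffsLem} applies to the first term of \eqref{four}.

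The variables $\xi_z$ in a coset of $9\Z^d$ are independent, so H\"older's inequality gives
$$\E\exp\big(\xi(\bar\Gamma)/(9^d\eps)\big)\le2^{\kappa n}.$$
By Jensen's inequality, the same bound holds for conditional expectations of $\xi(\bar\Gamma)$. The probability that one of the last three terms in \eqref{four} reaches $bn$ for some $n$ and some pair in $\mc P_n$ is thus at most $3\sum_{n\ge1}C^n\exp(-bn/(2\cdot9^d\eps))$. By Lemma~\ref{contLem}, we conclude that $\P(\ell(z_0)=-1)\le p$ if $\eps$ is small enough in terms of $d$. This completes the induction.

Now tile space by copies of the cube $Q_L$ with a uniformly distributed offset. Use the selection $\psi_L^+$ in each tile, and delete the grains at sites that have a neighbor in another tile. This gives $\Psi_L\in\Thc$ with
$$\gamma_h(\Psi_L)\ge\frac{\E M^+(Q_L)}{|Q_L|}-O(1/L)\ge\gmax-O(1/L).$$
The second inequality holds because any element of $\Thc$, restricted to $Q_{L-8}$, is admissible for $M^+(Q_L)$. Applying (H2) with $\psi=\emptyset$ and $\Gamma=Q_L$ shows that $\gmax\ge1-\eps\ge7/8$. By (H1), the types $-$ and $0$ together contribute at most $p+\eps\le1/4$ to $\gamma_h(\Psi_L)$. Lemma~\ref{compLem} now yields an $h$-maximal thinning in which type $+$ contributes at least $5/8$ and type $-$ at most $1/4$. Its distribution is not invariant under $\varrho$.
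\end{proof}

\subsection{The examples}
Fix $\eps$ as in Proposition~\ref{critProp}. Multiplying $h$ by a constant does not change the maximal thinnings. Translates of $P_s$ and $\varrho P_{s'}$ overlap whenever their germs are at distance less than $2$, as the criterion requires.

For Theorem~\ref{spaceThm} we attach a small \emph{core} to each plate. The cores exclude one another at short range, which bounds the number of retained grains at all intensities. They are also so porous that parallel plates almost always pass through them.

\begin{proof}[Proof of Theorem~\ref{spaceThm}]
Let $m$ be a large integer and $\delta=1/m$. Let $\mc C\subset[0,\delta]$ be the scaled middle-thirds Cantor set. It is a null set with $\mc C-\mc C=[-\delta,\delta]$. Put
$$K_s=P_s\cup\big((\mc C+[0,s])\times[0,\delta]^{d-1}\big),$$
and call the second set the core. The grain is $K_s$, of type $+$, or $\varrho K_s$, of type $-$, with probability $1/2$ each. Here $s$ is uniform on $[s_0,(1+\delta)s_0]$, and $s_0$ is chosen below.

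The set $\mc C+[0,s]$ is a finite union of intervals. Its length is $s+\sum_g\min\{g,s\}$, where $g$ runs over the lengths of the gaps of $\mc C$. So $\lambda_d(K_s)$ is concave in $s$, vanishes at $0$ and has slope at least $1$. The volume is therefore absolutely continuous and varies by a factor of at most $1+\delta$. Scale $h$ so that $m^{-d}/(1+\delta)\le h\le m^{-d}$.

Any two grains with germs at distance less than $\delta$ overlap. Divide each cell into $m^d$ half-open cubes of side $\delta$. A hard-core set has at most one germ in each of them, which gives (H1). Changing $\Phi$ in one of these cubes changes $M^\pm(Q)$ by at most $m^{-d}$. By the bounded differences inequality~\cite{McD}, the probability in (H3) is at most $2\exp(-2u^2m^d/|A\setminus A'|)$. So (H3) holds for large $m$.

For (H2), place in each cell $(m-2)^d$ \emph{target} cubes of side $r$, centered at the points of $(m-1)^{-1}\Z^d$ in its interior. Choose $r=r(m)$ so small that the targets have distance greater than $\delta+r$ from each other and from the other cells. Then choose $s_0<r/2$ so small that
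\begin{equation}\label{porous}
(9m)^d\,\lambda_1\big((\mc C\cup-\mc C)+[-3s_0,3s_0]\big)<r.
\end{equation}
Call a site \emph{good} if, in each of its targets, the germs of each type are $s_0$-dense.

Let $\psi$ and $\Gamma$ be as in (H2), say for type $+$. We add one grain for each target of each good site of $\Gamma$, one at a time. The core of a candidate with germ $x$ in the target meets no core that is already present. So the candidate can overlap a present grain with germ $y$ only if $x_1-y_1\in(\mc C\cup-\mc C)+[-2s_0,2s_0]$. At most $(9m)^d$ present grains are close enough to matter. By \eqref{porous}, the target contains a point whose first coordinate is farther than $s_0$ from all forbidden values. As the site is good, a suitable grain exists. Hence (H2) holds with
$$\xi_z=1-\frac{(1-2/m)^d}{1+\delta}+\one\{z\text{ is not good}\}.$$
Choose $m$ so large that the deterministic part is at most $\eps/2$. The probability that a site is good tends to $1$ as $\gamma\to\infty$. Thus $\E e^{\xi_z/\eps}\le2$ for all large $\gamma$, and Proposition~\ref{critProp} applies.
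\end{proof}

In the convex examples, almost all of the relevant plates of one orientation can be retained simultaneously.

\begin{proof}[Proof of Theorem~\ref{convexThm}]
In the first model, give $P_s$ type $+$, give $\varrho P_s$ type $-$ and give the balls type $0$. Put $N=\gamma$, and take limits as $\gamma\to\infty$ and $\gamma\delta\to0$. In the second model, assign the types $\pm$ in this way only if $s\le1/\gamma$, and give all thicker plates type $0$. Put $N=\gamma/\log(e\gamma)$, and take limits as $\gamma\to\infty$.

Let $X_z^\pm$ be the total weight of the grains of type $\pm$ at $z$, and scale $h$ so that $\E X_z^\pm=1$. In both models $h\le C/N$ and $\gamma/N^2\to0$. Let $Y_z$ be the total weight of those grains of non-zero type at $z$ that overlap another grain of $\Phi$ of the same type. Let $J_z$ be the largest weight of a hard-core set of grains of type $0$ at $z$. Put
$$\xi_z=|X_z^+-1|+|X_z^--1|+Y_z+J_z.$$
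Then (H1) holds. For (H2), delete the grains of type $0$ at $\Gamma'$, and add all grains of type $\pm$ at $\Gamma$ that overlap no other grain of that type.

For (H3) we use Wu's inequality~\cite[Proposition 3.1]{Wu}. If a Poisson functional $G$ satisfies $|D_KG|\le\beta$ and $\int(D_KG)^2\mu(\dd K)\le\alpha^2$, then
$$\P(G-\E G>u)\le\exp\Big(-\frac u{2\beta}\log\Big(1+\frac{\beta u}{\alpha^2}\Big)\Big)\le\exp\Big(-\frac{u^2}{2(\alpha^2+\beta u)}\Big).$$
Since $0\le D_KM^\pm(Q)\le h(K)$, this applies conditionally on $\Phi[A']$ to $\E[M^\pm(Q)\mid\Phi[A]]$ and to its negative, with $\beta=C/N$ and $\alpha^2=C^2\gamma N^{-2}|A\setminus A'|$. So (H3) holds eventually.

It remains to bound $\xi_z$. The variance of $X_z^\pm$ tends to $0$. A plate of non-zero type overlaps another one of the same type with probability $O(\gamma\delta)$ in the first model and $O(N/\gamma)$ in the second. Hence $\E Y_z\to0$. In the first model, $\E J_z=O(\delta^{d-1})$.

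In the second model, put $t=(\log\gamma)^2/\gamma$. The expected number of plates at $z$ with $1/\gamma<s\le t$ is $o(N)$. Comparing volumes shows that a hard-core set contains $O(1/t)=o(N)$ plates at $z$ with $s>t$. So again $\E J_z\to0$.

In both models, therefore, $\xi_z\to0$ in probability. Moreover, $\xi_z\le C(1+\Pi/N)$, where $\Pi$ is a Poisson variable of mean at most $2N$: it counts all grains at $z$ in the first model, and those with $s\le t$ in the second. Thus $\E e^{2\xi_z/\eps}$ stays bounded, and $\E e^{\xi_z/\eps}\to1$. Proposition~\ref{critProp} completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{ffsLem}}
We follow the dyadic scheme of~\cite{FFS}. Constants may depend on $d$ and $b$.

Let $B\subset\Z^d$ be a box with sides at most $r$, and let $\partial_BV$ consist of the edges of $\partial V$ inside $B$. Join each site of $B\cap V$ to each site of $B\setminus V$ by changing the coordinates in order. Each edge is used by at most $r|B|$ of these paths. So $|B\cap V|\,|B\setminus V|\le r|B|\,|\partial_BV|$, and hence
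\begin{equation}\label{iso}
\min\{|B\cap V|,|B\setminus V|\}\le2r|\partial_BV|.
\end{equation}

Let $(\Gamma,V)\in\mc P_n$. For $k\ge0$, let $V_k$ be the union of the dyadic cubes of side $2^k$ that have more than half of their sites in $V$. Then $V_0=V$. By \eqref{iso}, $|V\triangle V_k|\le2^{k+1}|\partial V|$, so
$$|V_k\triangle V_{k+1}|\le C2^kn.$$

A \emph{face} of $V_k$ is a pair of face-adjacent dyadic cubes of side $2^k$, exactly one of which lies in $V_k$. The finite set $V_k$ is determined by its faces. By \eqref{iso}, the union of the two cubes of a face contains at least $2^{k(d-1)-3}$ edges of $\partial V$. Writing $\vartheta=2^{-k(d-1)}$, there are therefore at most $Cn\vartheta$ faces. As $d\ge3$, we have $\vartheta\le4^{-k}$. In particular, $V_k=\emptyset$ unless $4^k\le Cn$.

One of the two cubes of each face contains a site of $\Gamma$, and the face is determined by this site and one of $2d$ directions. List these sites in the order of a depth-first tour of $\Gamma$. Starting from $z_0$, their successive differences $v_1,\dots,v_j$ satisfy $\sum_i\|v_i\|_1\le Cn$. The number of such sequences is at most
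$$e^{C\vartheta n}\Big(\sum_{v\in\Z^d}e^{-\vartheta\|v\|_1}\Big)^j\le e^{C\vartheta n}(3/\vartheta)^{dj}.$$
Multiply by $(2d)^j$ and sum over $j\le Cn\vartheta$. It follows that, as $(\Gamma,V)$ ranges over $\mc P_n$, the pair $(V_k,V_{k+1})$ takes at most $\exp(C(k+1)4^{-k}n)$ values.

If $Z(V)\ge bn$, then $Z(V_k)-Z(V_{k+1})>bn/(2(k+1)^2)$ for some $k$ with $4^k\le Cn$. The probability in the lemma is therefore at most
$$8\sum_{n\ge1}\ \sum_{k:\,4^k\le Cn}\exp\Big(\frac{C(k+1)n}{4^k}-\frac{cn}{\eps2^k(k+1)^4}\Big).$$
For small $\eps$, the first term in the exponent is at most half the size of the second, for all $k$. Moreover, $n2^{-k}(k+1)^{-4}\ge cn^{1/3}$ when $4^k\le Cn$. So the sum is at most $C\sum_{n\ge1}n\exp(-cn^{1/3}/\eps)$, which tends to $0$ as $\eps\to0$.\qed

\end{document}
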